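\documentclass[a4paper,11pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{A short proof of Chambers's formula for the kagome lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the Chambers formula obtained by Helffer,
Kerdelhu\'e and Royo-Letelier for the Hou model on the kagome lattice.
The characteristic polynomial is written as a cubic form in three
variables. When one variable vanishes, the underlying matrix is made
block triangular by elementary operations. This determines all the
coefficients of the cubic form but one, which is what the formula asserts.
\end{abstract}

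\section{Introduction}

\subsection{Historical background}
When the magnetic flux through a cell is rational, the spectrum of
Harper's operator \cite{Ha}, pictured by Hofstadter \cite{Hof}, is
computed from a family of finite matrices indexed by two quasi-momenta.
Chambers \cite{Ch} found that the quasi-momenta enter the characteristic
polynomial only through one explicit trigonometric term (see also
Bellissard--Simon \cite{BS}). This article concerns the corresponding
property of the kagome model studied by Hou \cite{Hou}, in the form derived
by Kerdelhu\'e and Royo-Letelier \cite{KR}.

Fix coprime integers $p\in\mathbb Z$ and $q\geq 1$, and put
$\gamma=2\pi p/q$. Let $I$ be the $q\times q$ identity matrix, and define the
$q\times q$ matrices
\[
J=\diag(1,e^{i\gamma},\dots,e^{i(q-1)\gamma})\,,\qquad
K_{jk}=\begin{cases}1&\text{if } k\equiv j+1 \pmod q\,,\\
0&\text{otherwise.}\end{cases}
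\]
For real $\theta_1,\theta_2,\omega$, the model is the Hermitian matrix
\begin{equation}\label{model}
M_K(\theta_1,\theta_2,\omega)=
\begin{pmatrix}0&A&B\\ A^*&0&C\\ B^*&C^*&0\end{pmatrix},
\end{equation}
where
\begin{align*}
A&=e^{i(\omega+\gamma/8)}\bigl(e^{-i\theta_1}J^*
   +e^{-i\gamma/2}e^{-i(\theta_1-\theta_2)}J^*K\bigr)\,,\\
B&=e^{-i(\omega+\gamma/8)}\bigl(e^{-i\theta_1}J^*+e^{-i\theta_2}K^*\bigr)\,,\\
C&=e^{i(\omega+\gamma/8)}\bigl(e^{-i\gamma/2}e^{i(\theta_1-\theta_2)}JK^*
   +e^{-i\theta_2}K^*\bigr)\,.
\end{align*}
We write
\begin{gather*}
P_K(\theta_1,\theta_2,\omega,\lambda)
 =\det\bigl(M_K(\theta_1,\theta_2,\omega)-\lambda\bigr)\,,\\
p^\triangle(x,\xi)=\cos x+\cos\xi+\cos(x-\xi)\,.
\end{gather*}

\subsection{Main result}
The following is Theorem 1.2 of Helffer, Kerdelhu\'e and Royo-Letelier
\cite{HKR}.

\begin{theorem}[Kagome]\label{main}
Let $\omega\in\mathbb R$ and
\[
R_\omega(\lambda)=\bigl(\lambda+2\cos(3\omega-\gamma/8)\bigr)^q\,.
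\]
There is a real polynomial $Q_\omega$ with leading term $(-\lambda)^{3q}$,
depending only on $p,q,\omega$, such that for all $\theta_1,\theta_2$
\begin{equation}\label{chambers}
P_K(\theta_1,\theta_2,\omega,\lambda)=Q_\omega(\lambda)
+2\,p^\triangle\bigl(q(\theta_1+p\pi),q(\theta_2+p\pi)\bigr)\,
R_\omega(\lambda)\,.
\end{equation}
\end{theorem}

Since $p^\triangle$ is not constant, the criterion for flat bands follows.

\begin{corollary}
A number $\lambda_0$ is an eigenvalue of $M_K(\theta_1,\theta_2,\omega)$ for
all $(\theta_1,\theta_2)$ if and only if
$\lambda_0=-2\cos(3\omega-\gamma/8)$ and $Q_\omega(\lambda_0)=0$.
\end{corollary}

\begin{remark}
In \cite{HKR} the leading term is printed as $\lambda^{3q}$. For odd $q$
this is a slip of sign. To have a monic polynomial one must use
$\det(\lambda-M_K)$, that is, multiply all of \eqref{chambers} by $(-1)^q$.
The example $q=1$ of \cite{HKR} is written in this way.
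\end{remark}

The only earlier proof known to us is that of \cite[Sections 2 and 5]{HKR}.
It first uses degree bounds and periodicity to reduce $P_K$ to nine Fourier
coefficients. These are then related by a rotation and a reflection,
which are implemented by the discrete Fourier transform and by a second
unitary matrix built from quadratic phases. Finally $R_\omega$ is computed
by sending the quasi-momenta to infinity in the complex domain.

We keep only the periodicity argument. The degree bounds in each
quasi-momentum, the two unitary matrices, the reflection and the limit are
all replaced by one triangularization (Lemma \ref{face}). It holds for
arbitrary matrices and displays the factor $R_\omega$ directly.

Some ingredients have earlier sources. The periodicity argument in
Lemma \ref{form} is that of \cite{BS} and \cite[Lemma 5.1]{HKR}. Identity
\eqref{sum} is classical, and a version of it is in \cite[Section 4]{HKR}.
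The transformation \eqref{gauge} is a variant of the conjugation in
\cite[Section 5.1]{HKR}, and is suggested by the description of the kagome
lattice as the line graph of the honeycomb (see \cite{Mi}). Studying a
spectral curve through its intersections with the coordinate lines is
familiar from the dimer model \cite{KO}. No result of these papers is
assumed below.

\subsection{An example}
The mechanism can be seen for $p=0$, $q=1$. Put $u_1=e^{i\theta_2}$, $u_2=1$
and $u_3=e^{i\theta_1}$. Expanding the $3\times3$ determinant gives
\[
u_1u_2u_3\,P_K=(4\lambda-\lambda^3)\,u_1u_2u_3
+(\lambda+2\cos3\omega)(u_1+u_2)(u_2+u_3)(u_3+u_1)\,.
\]
We shall see that an identity of this shape holds for every $p$ and $q$.

\subsection{Organization of the paper}
Section \ref{ssym} contains the one symmetry property of $J$ and $K$ that we
need. Theorem \ref{main} is proved in Section \ref{sproof}, and
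Section \ref{sconc} contains two closing comments.

\section{Symmetries}\label{ssym}
For $z=(z_1,z_2,z_3)\in\mathbb C^3$, put
\begin{equation}\label{defD}
D_1=z_1K\,,\qquad D_2=z_2I\,,\qquad D_3=z_3J\,,\qquad u_j=\det D_j\,.
\end{equation}
Each $u_j$ is a nonzero constant times $z_j^q$. In particular the $u_j$ can
be used as independent complex variables.

\begin{lemma}\label{form}
Consider an $n\times n$ block matrix whose blocks are linear combinations of
$D_1,D_2,D_3$, with coefficients independent of $z$. Its determinant is a
form (a homogeneous polynomial) of degree $n$ in $u_1,u_2,u_3$.
\end{lemma}

\begin{proof}
The determinant is a form of degree $nq$ in $z$. Since
$J^{-1}KJ=e^{i\gamma}K$ and $KJK^{-1}=e^{i\gamma}J$, conjugating all the
blocks shows that it is unchanged when $z_1$, or $z_3$, is multiplied by
$e^{i\gamma}$. This number is a primitive $q$-th root of unity. Hence in
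every monomial the exponents of $z_1$ and $z_3$ are multiples of $q$. So is
that of $z_2$, because the three add up to $nq$.
\end{proof}

For $n=1$, the lemma says that $\det(D_j+D_k)$ is linear in the $u$'s.
Keeping one variable nonzero at a time gives the coefficients:
\begin{equation}\label{sum}
\det(D_j+D_k)=u_j+u_k\qquad(j\neq k)\,.
\end{equation}

\section{Proof of Theorem \ref{main}}\label{sproof}

\subsection{A homogeneous form of the model}
Define the phases
\[
t_{12}=t_{23}=e^{i(\omega-3\gamma/8)}\,,\qquad
t_{31}=e^{i(\omega+5\gamma/8)}\,,\qquad t_{kj}=\overline{t_{jk}}\,,
\]
and put $\zeta=t_{12}t_{23}t_{31}=e^{i(3\omega-\gamma/8)}$, so that
$R_\omega(\lambda)=(\lambda+\zeta+\bar\zeta)^q$. For fixed $\lambda$ and any
three $q\times q$ matrices $D_1,D_2,D_3$, let
\[
N(D_1,D_2,D_3)=\begin{pmatrix}
-\lambda D_1&t_{12}(D_1+D_2)&t_{13}(D_1+D_3)\\
t_{21}(D_2+D_1)&-\lambda D_2&t_{23}(D_2+D_3)\\
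t_{31}(D_3+D_1)&t_{32}(D_3+D_2)&-\lambda D_3
\end{pmatrix}.
\]
In terms of the unitary matrices $X=e^{i(\theta_1-\gamma/2)}J$ and
$Y=e^{i(\theta_2-\gamma/2)}K$, definition \eqref{model} reads
\[
M_K-\lambda=\begin{pmatrix}
-\lambda I&t_{12}X^*(I+Y)&t_{13}(X^*+Y^*)\\
t_{21}(I+Y^*)X&-\lambda I&t_{23}(I+X)Y^*\\
t_{31}(X+Y)&t_{32}Y(I+X^*)&-\lambda I
\end{pmatrix}.
\]
Multiplying out, with only $X^*=X^{-1}$ and $Y^*=Y^{-1}$, we get
\begin{equation}\label{gauge}
\diag(X,I,XY^*)\,(M_K-\lambda)\,\diag(X^*Y,I,Y)=N(Y,I,X)\,.
\end{equation}
Therefore
\begin{equation}\label{link}
P_K=\frac{\det N(Y,I,X)}{\det X\,\det Y}\,.
\end{equation}

\subsection{Triangularization}
\begin{lemma}\label{face}
For arbitrary $q\times q$ matrices $D_1$ and $D_2$,
\[
\det N(D_1,D_2,0)=R_\omega(\lambda)\,\det D_1\,\det D_2\,\det(D_1+D_2)\,.
\]
The analogous formulas hold when the first or the second argument of $N$ is
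zero.
\end{lemma}

\begin{proof}
Conjugation by $\diag(t_{31}I,t_{32}I,I)$ turns $N(D_1,D_2,0)$ into
\[
N_0=\begin{pmatrix}
-\lambda D_1&\zeta(D_1+D_2)&D_1\\
\bar\zeta(D_1+D_2)&-\lambda D_2&D_2\\
D_1&D_2&0
\end{pmatrix}.
\]
With scalars standing for multiples of $I$, we have
\begin{multline*}
\begin{pmatrix}0&0&1\\ 1&0&-\zeta\\ 0&1&-\bar\zeta\end{pmatrix}
N_0
\begin{pmatrix}1&0&0\\ 1&1&0\\ \lambda&\lambda+\bar\zeta&1\end{pmatrix}\\
=\begin{pmatrix}
D_1+D_2&D_2&0\\
0&(\lambda+\zeta+\bar\zeta)D_1&D_1\\
0&0&D_2
\end{pmatrix}.
\end{multline*}
The two outer factors have determinant $1$, which proves the formula. We have
used only that $|t_{jk}|=1$, $t_{kj}=\overline{t_{jk}}$ and
$t_{12}t_{23}t_{31}=\zeta$. These conditions are preserved by a cyclic
relabelling of the indices, which gives the other two cases.
\end{proof}

\subsection{End of the proof}
Take $D_1,D_2,D_3$ as in \eqref{defD}. By Lemma \ref{form},
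\[
\det N(D_1,D_2,D_3)-R_\omega(\lambda)\,(u_1+u_2)(u_2+u_3)(u_3+u_1)
\]
is a cubic form in $u_1,u_2,u_3$. By Lemma \ref{face} and \eqref{sum}, it
vanishes as soon as one of the $u_j$ does. It is thus divisible by
$u_1u_2u_3$, and so equals $c(\lambda)\,u_1u_2u_3$, with $c(\lambda)$
independent of $z$.

Now choose $z$ so that $(D_1,D_2,D_3)=(Y,I,X)$. Then \eqref{link} becomes
\begin{equation}\label{final}
P_K=c(\lambda)+R_\omega(\lambda)\,
\frac{(u_1+u_2)(u_2+u_3)(u_3+u_1)}{u_1u_2u_3}
=Q_\omega(\lambda)+R_\omega(\lambda)\sum_{j\neq k}\frac{u_j}{u_k}\,,
\end{equation}
where $Q_\omega=c+2R_\omega$. We have $\det J=(-1)^{p(q-1)}$,
$\det K=(-1)^{q-1}$ and $e^{-iq\gamma/2}=(-1)^p$. Also
$p+q-1\equiv pq \pmod 2$, since $p$ and $q$ are not both even. Hence
\[
u_1=e^{iq(\theta_2+p\pi)}\,,\qquad u_2=1\,,\qquad u_3=e^{iq(\theta_1+p\pi)}\,,
\]
and the sum in \eqref{final} equals
$2p^\triangle(q(\theta_1+p\pi),q(\theta_2+p\pi))$. This is \eqref{chambers}.

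Finally, fix $\theta_1=\theta_2=0$ in \eqref{chambers}. Then $Q_\omega$
differs from the characteristic polynomial of a Hermitian matrix of size
$3q$ by a real polynomial of degree at most $q$. It is therefore a real
polynomial with leading term $(-\lambda)^{3q}$. \qed

\section{Conclusion}\label{sconc}
The proof separates the two parts of Chambers's formula. The commutation
relation between $J$ and $K$ serves only to make the determinant a cubic
form. The factor $R_\omega$ comes from an identity in which this relation
plays no role.

For completeness we recall why the companion formula for graphene
\cite[Theorem 1.1]{HKR} holds. With
$\mathcal A=I+e^{i\theta_1}J+e^{i\theta_2}K$, the Schur complement formula
gives
\[
\det\begin{pmatrix}-\lambda I&\mathcal A\\ \mathcal A^*&-\lambda I\end{pmatrix}
=(-1)^q\det(\mathcal A\mathcal A^*-\lambda^2)\,,
\]
and $\mathcal A\mathcal A^*-3I$ is the triangular lattice matrix denoted there
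by $M_T(\theta_1,\theta_2,0)$.

\end{document}
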